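# The Storage Capacity of Finite Connectivity Attractor Neural Networks with Clipped Synapses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, without replicas, the storage capacity of the symmetric attractor network with clipped Hebbian synapses and finite mean connectivity $c$. For every sufficiently large number $p$ of patterns, retrieval occurs at some temperature if and only if $c$ exceeds an explicit value $c_*(p)$. For $c\le c_*(p)$ no function of the synapses is correlated with a pattern, and the free energy equals that of a $\pm J$ spin glass at all temperatures, including zero. For Hebbian and clipped synapses, and all finite $c$ and $p$, we also prove that the predicted paramagnetic to retrieval line is exact wherever it lies above the spin-glass line.

## 1. Introduction

The number of patterns that a recurrent network can recall has been a central question since Hopfield's model [1] was analysed with replicas [2]. The free energy of the fully connected model is now known rigorously [3]. Clipped synapses were studied in [4] and extreme symmetric dilution in [5]. The rigorous capacity bounds for diluted networks [6, 7] require a connectivity that diverges with the system size.

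For finite connectivity, Wemmenhove and Coolen [8] derived the replica symmetric (RS) theory. They located the bifurcations from the paramagnet (P) to the retrieval (R) and spin-glass (SG) phases. The capacity, however, depends on whether retrieval survives in the glassy region, where RS is expected to fail. To our knowledge this question has been treated only by numerical solution of RS equations [8, 9]; recent work on three-body interactions [10] takes the same route.

In this paper we answer it for clipped synapses, at every sufficiently large finite connectivity. The capacity is set exactly by the crossing point of the two bifurcation lines of [8]. Beyond this point the synapses hold no usable information on the patterns, so no assumption about the glassy state is needed. In the language of inference, the Kesten–Stigum threshold is here the information-theoretic threshold. This is not automatic: there are $2^p$ sub-lattices, and for block models with many groups the two thresholds generally differ [11].

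Several ingredients come from earlier work. Limiting magnetic order by information theory goes back to Nishimori [12]. Spectral thresholds for the related matrix completion problem appear in [13, 14]. We use the second moment method of [11, 15], the quadratic replica coupling of [16], and the decorrelation by conditioning of [17, 18]. The main new ingredient is an entropy inequality for the majority function, equation (8).

## 2. Model Definitions

There are $N$ neurons $\sigma_i=\pm1$. Site $i$ carries $p$ pattern bits $\xi_i\in\Omega=\{-1,1\}^p$, drawn independently from the uniform law $u$. As in [8],

$$
H(\sigma)=-\sum_{i<j}J_{ij}\sigma_i\sigma_j,\qquad J_{ij}=\frac{c_{ij}}{c}\,\phi(\xi_i\cdot\xi_j). \tag{1}
$$

The $c_{ij}\in\{0,1\}$ are independent with mean $c/N$, and $\phi$ is odd and non-decreasing. Both $c$ and $p$ stay fixed as $N\to\infty$. We write $\beta=1/T$. At $T=0$, free energy means ground state energy.

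Products in $\Omega$ are taken componentwise. For $S\subseteq\{1,\dots,p\}$ put

$$
\chi_S(z)=\prod_{\mu\in S}z^\mu,\qquad \hat F(S)=\langle F\chi_S\rangle_u,\qquad m_S=\frac1N\sum_i\chi_S(\xi_i)\sigma_i .
$$

The pattern overlaps are $m_\mu=m_{\{\mu\}}$. The network *retrieves* if $\liminf_N\mathbb E\langle m_1^2\rangle>0$, where $\langle\cdot\rangle$ is the Gibbs average and $\mathbb E$ the disorder average. We also use

$$
\iota(m)=\tfrac{1+m}2\log(1+m)+\tfrac{1-m}2\log(1-m)=\sum_{k\ge1}\frac{m^{2k}}{2k(2k-1)} .
$$

With $t(z)=\tanh[\beta\phi(\sum_\mu z^\mu)/c]$, the bifurcation eigenvalues of [8] are

$$
\lambda_S=c\,\hat t(S),\qquad \lambda^M=\lambda_{\{1\}},\qquad \lambda^Q=c\langle t^2\rangle_u . \tag{2}
$$

The predicted P→R and P→SG lines are $\lambda^M=1$ and $\lambda^Q=1$.

For clipped synapses $\phi(x)=\sqrt p\,\mathrm{sgn}(x)$, with $\mathrm{sgn}(0)=0$. Put $g(z)=\mathrm{sgn}(\sum_\mu z^\mu)$, and let $\bar p$ be the odd one of the numbers $p$ and $p+1$. Then

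$$
\gamma=\hat g(\{1\})=2^{1-\bar p}\binom{\bar p-1}{(\bar p-1)/2},\qquad
q=\langle g^2\rangle_u=\begin{cases}1,&p\text{ odd},\\ 1-\gamma,&p\text{ even}.\end{cases}
$$

With $\tau=\tanh(\beta\sqrt p/c)$ we have $\lambda^M=c\gamma\tau$ and $\lambda^Q=cq\tau^2$. The two lines therefore cross at

$$
c_*(p)=q/\gamma^2 . \tag{3}
$$

**Theorem 1 (clipped synapses).**

(i) For every $p$ and every $c>c_*(p)$, the network retrieves throughout the non-empty temperature interval $1/(c\gamma)<\tau<1/\sqrt{cq}$.

(ii) There is an absolute constant $p_0$ such that the following holds for $p\ge p_0$ and $c\le c_*(p)$. Let $\sigma$ be any function of $J$ and of independent auxiliary randomness. For each $\delta>0$, the probability that $\max_\mu|m_\mu|\ge\delta$ is exponentially small in $N$. Moreover, at every $T\ge0$ the free energy per spin converges to that of the Viana–Bray model [19] with mean connectivity $cq$ and independent symmetric bonds $\pm\sqrt p/c$.

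(iii) For every odd $p$, the conclusions of (ii) hold when $c\le p$.

Part (ii) covers equilibrium samples at any temperature and uniformly chosen ground states. It also covers Glauber dynamics started independently of the patterns and run for any length of time.

**Theorem 2 (general synapses).** Let $c$, $p$ and $T>0$ be arbitrary, with $\lambda^Q<1$. If $\lambda^M<1$, the free energy has its paramagnetic value and all $m_S$ vanish in probability. If $\lambda^M>1$, the free energy is strictly lower, and for some $\delta>0$ we have $\max\{|m_S|:\lambda_S>1\}\ge\delta$ with probability tending to one.

We shall need the Fourier coefficients of the majority function on $\bar p$ bits [20, Theorem 5.19]. They vanish on sets of even size. On sets of odd size $k$ they equal $(-1)^{(k-1)/2}\gamma b_k$, where $b_1=1$ and

$$
b_k=\frac{(k-2)!!}{(\bar p-2)(\bar p-4)\cdots(\bar p-k+1)}=b_{\bar p+1-k},\qquad b_k\le\frac1{\bar p-2}\quad(3\le k\le\bar p-2). \tag{4}
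$$

For odd $p$ this function is $g$. For even $p$ it is $g(z)+z^{p+1}[1-g^2(z)]$, which gives the coefficients of both $g$ and $g^2$. Wallis's formula gives $\gamma^2\bar p>2/\pi$ and $\gamma^{-2}=\pi p/2+O(1)$.

## 3. Calculation of the Free Energy and Overlaps beyond Capacity

### 3.1. Second Moment and Sub-lattice Overlaps

Let $\mathbb P$ be the law of the clipped network and $\mathbb P_0$ that of the Viana–Bray bonds in Theorem 1. Let $M$ be the number of non-zero bonds.

Fix a small $\eta>0$. Let $\mathcal T$ be the event that the empirical law of the $\xi_i$ is within total variation distance $\eta$ of $u$, and that $|M-cqN/2|\le2c\eta N$. Its complement is exponentially unlikely under $\mathbb P$. On $\mathcal T$, for large $N$,

$$
\frac{\mathbb P(J\mid\xi)}{\mathbb P_0(J)}\le e^{C\eta N}L_\xi(J),\qquad
L_\xi(J)=\prod_{i<j:\,J_{ij}\ne0}\frac2q\,\mathbf 1[\mathrm{sgn}\,J_{ij}=g(\xi_i\xi_j)]. \tag{5}
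$$

The exponential factor accounts for the absent bonds, since the fraction of pairs with $g(\xi_i\xi_j)\ne0$ is $q+O(\eta)$.

Take two independent pattern arrays $\xi,\xi'$ with joint empirical law $\rho$ on $\Omega^2$. Averaging $L_\xi L_{\xi'}$ over the sign of one bond gives the non-negative factor $(g^2g'^2+gg')/q^2$, where $g=g(\xi_i\xi_j)$ and $g'=g(\xi_i'\xi_j')$. Given $M$, the bonds form a uniformly chosen set of $M$ pairs. Maclaurin's inequality therefore gives

$$
\mathbb E_0[L_\xi L_{\xi'}\mid M]\le[\Psi(\rho)+O(1/N)]^M,\qquad
\Psi(\rho)=q^{-2}\,\mathbb E_{\rho\otimes\rho}[g^2g'^2+gg'] .
$$

The function $\Psi$ is continuous. It is strictly positive, because $g=g'=1$ when the two draws from $\rho$ coincide.

Call $\rho$ a *coupling* if both its marginals equal $u$. For a coupling, set $R_{ST}=\mathbb E_\rho[\chi_S(z)\chi_T(z')]$. Fourier expansion gives $\Psi=1+\mathcal E/q^2$, where

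$$
\mathcal E(\rho)=\sum_{S,T\ne\emptyset}\big[\hat g(S)\hat g(T)+\widehat{g^2}(S)\widehat{g^2}(T)\big]R_{ST}^2 . \tag{6}
$$

There are polynomially many empirical laws. Each has probability at most $e^{-NI(\rho)}$, where $I(\rho)$ is the relative entropy with respect to $u\otimes u$. Write $\tilde L_\xi=\mathbf 1_{\mathcal T}L_\xi$. By compactness, for any closed set $\mathcal R$ of laws,

$$
\limsup_N\frac1N\log\mathbb E_0\mathbb E_{\xi,\xi'}\big[\tilde L_\xi\tilde L_{\xi'}\mathbf 1_{\rho\in\mathcal R}\big]
\le\max_{\text{couplings in }\mathcal R}\Phi(\rho)+o_\eta(1). \tag{7}
$$

Here $\Phi=\frac{cq}2\log(1+\mathcal E/q^2)-I$, and $o_\eta(1)\to0$ as $\eta\to0$.

In Appendix A we prove that, for $p\ge p_0$, every coupling other than $u\otimes u$ obeys

$$
\boxed{\ \mathcal E(\rho)<e^{2\gamma^2I(\rho)}-1 .\ } \tag{8}
$$

Let $c\le c_*(p)$ and $\rho\neq u\otimes u$. If $\mathcal E\le0$, then $\Phi\le-I<0$. If $\mathcal E>0$, we use $(1+\mathcal E/q^2)^{q^2}\le1+\mathcal E$ and (8) to obtain $\Phi\le\log(1+\mathcal E)/(2\gamma^2)-I<0$. Thus

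$$
\Phi(u\otimes u)=0,\qquad \Phi(\rho)<0\ \text{ for every other coupling.} \tag{9}
$$

Appendix A also shows that $\mathcal E\le2I/p$ for every odd $p$, which gives (9) when $c\le p$. Parts (ii) and (iii) of Theorem 1 now follow from (9) alone.

### 3.2. Free Energy and Ground State

For any event $\mathcal B$ determined by $J$, equations (5), (7), (9) and the Cauchy–Schwarz inequality give

$$
\mathbb P(\mathcal B\cap\mathcal T)\le e^{o_\eta(1)N}\,\mathbb P_0(\mathcal B)^{1/2}.
$$

Choosing $\eta$ small, we see that every event which is exponentially unlikely for the spin glass is also exponentially unlikely for the network.

Under $\mathbb P_0$ the mean free energy per spin converges for each $T>0$ [16]. It also converges at $T=0$, since it differs from the ground state energy per spin by at most $T\log2$. Changing one bond changes either quantity by $O(1/N)$. Conditioning on $M$ and applying Azuma's inequality shows that any fixed deviation from the limit is exponentially unlikely. The same limit therefore holds under $\mathbb P$.

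### 3.3. Absence of Retrieval

Let $\sigma$ be generated from $J$, and condition on the auxiliary randomness. Put

$$
W(J)=\mathbb E_\xi\big[\tilde L_\xi(J)\,\mathbf 1[\sigma\cdot\xi^1\ge\delta N]\big].
$$

By (5), $\mathbb P(m_1\ge\delta,\ \mathcal T)\le e^{C\eta N}(\mathbb E_0W^2)^{1/2}$.

When $W>0$, normalize the weights in $W$ to a probability law on $\xi$. The mean of $\xi^1$ under this law has inner product at least $\delta N$ with $\sigma$, so its squared norm is at least $\delta^2N$. Two independent draws thus have mean overlap at least $\delta^2$. Their overlap is then at least $\delta^2/2$ with probability at least $\delta^2/2$. Hence

$$
W^2\le\frac2{\delta^2}\,\mathbb E_{\xi,\xi'}\big[\tilde L_\xi\tilde L_{\xi'}\mathbf 1[\xi^1\cdot\xi'^1\ge\delta^2N/2]\big].
$$

The right-hand side no longer involves $\sigma$, and it restricts $\rho$ to a closed set that excludes $u\otimes u$. By (7) and (9), $\mathbb E_0W^2\le e^{-\kappa N}$ with $\kappa>0$ independent of $\eta$, once $\eta$ is small. We now take $\eta$ small enough, and repeat the argument for $-\sigma$ and for each pattern. This completes the proof of Theorem 1(ii) and (iii).

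## 4. Analysis of Phase Transitions

### 4.1. Bounds on the Partition Function

We return to a general kernel $\phi$. Fix patterns whose sub-lattice fractions $p_z=\#\{i:\xi_i=z\}/N$ tend to $2^{-p}$, as they do almost surely. In this subsection $\mathbb E$ averages over the graph. With $t_{ij}=t(\xi_i\xi_j)$, the partition function is

$$
Z=2^NY\prod_{i<j}\cosh(\beta J_{ij}),\qquad Y=2^{-N}\sum_\sigma\prod_{i<j}(1+c_{ij}t_{ij}\sigma_i\sigma_j).
$$

The paramagnetic free energy corresponds to $N^{-1}\log Y\to0$. The Efron–Stein inequality gives $\mathrm{Var}\log Y=O(N)$.

*Upper bound.* Each term of $Y$ has mean at most $2^{-N}\exp[\frac N2\sum_S\lambda_Sm_S^2+O(1)]$. The fraction of configurations with sub-lattice magnetizations $a_z$ is at most $\exp[-\frac N2\sum_zp_za_z^2]$. By Parseval's identity, $\sum_zp_za_z^2=\sum_Sm_S^2+o(1)$. The part $Y[A]$ of the sum coming from a set $A$ of configurations therefore satisfies

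$$
\frac1N\log\mathbb E\,Y[A]\le\frac12\max_{\sigma\in A}\sum_S(\lambda_S-1)m_S^2+o(1). \tag{10}
$$

*Lower bound.* Suppose $\lambda^Q<1$. Fix $m\in[0,1)$, and restrict the sum to the set $\Sigma$ of configurations with one prescribed profile $a_z=mz^1+O(1/N)$. For $s\in[0,1]$, put a Poisson number of bonds, with mean $sc/2N$, on each ordered pair of sites. Let $Y_s$ be the resulting restricted sum, and $\langle\cdot\rangle_s$ its Gibbs average. At $s=1$ this graph can be coupled with the original one so that they differ in $O(1)$ bonds on average.

The sum $\sum_{ij}t_{ij}\sigma_i\sigma_j$ is constant on $\Sigma$, and

$$
N^{-1}\log\mathbb EY_s=\tfrac12s\lambda^Mm^2-\iota(m)+o(1).
$$

Define $\Delta(s)=N^{-1}(\log\mathbb EY_s-\mathbb E\log Y_s)$, so that $\Delta(0)=0$. Write $C_{ij}=\langle\sigma_i\sigma_j\rangle_s$, and let $q_{12}=\sigma\cdot\sigma'/N$ be the overlap of two replicas. Since $\max|t|<1$,

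$$
\Delta'(s)=\frac c{2N^2}\sum_{ij}\mathbb E\big[t_{ij}C_{ij}-\log(1+t_{ij}C_{ij})\big]\le K\,\mathbb E\langle q_{12}^2\rangle_s .
$$

Put $\epsilon=(1-\lambda^Q)/4$. Jensen's inequality, applied to $\langle e^{\epsilon Nq_{12}^2}\rangle_s$ and then to the disorder average, gives

$$
\epsilon\,\mathbb E\langle q_{12}^2\rangle_s\le2\Delta(s)+\frac1N\log\frac1{|\Sigma|^2}\sum_{\sigma,\sigma'\in\Sigma}\exp\Big[\frac{sc}{2N}\sum_{ij}t_{ij}^2\sigma_i\sigma_i'\sigma_j\sigma_j'+\epsilon Nq_{12}^2\Big].
$$

Let $k_z$ be the overlap of $\sigma$ and $\sigma'$ on sub-lattice $z$. The exponent is at most $N(\frac12\lambda^Q+\epsilon)\langle k_z^2\rangle_u+o(N)$. By Pinsker's inequality, the fraction of pairs with given $(k_z)$ is at most $\exp[-\frac N2\langle(k_z-m^2)^2\rangle_u+o(N)]$. As $\frac12\lambda^Q+\epsilon=\frac12-\epsilon$, the logarithmic term above is at most $m^4/(4\epsilon)+o(1)$.

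Gronwall's inequality now yields $\Delta(1)\le K_1m^4+o(1)$, with $K_1$ independent of $m$. Therefore

$$
\liminf_NN^{-1}\mathbb E\log Y\ge\tfrac12\lambda^Mm^2-\iota(m)-K_1m^4 . \tag{11}
$$

### 4.2. The Transition to Retrieval

For $\mu\in S$, the coefficient $\hat t(S)$ is the average of $\chi_{S\setminus\mu}$ times the non-negative discrete derivative of $t$ in direction $\mu$. Hence $|\lambda_S|\le\lambda^M$. The inequality is strict for $|S|\ge2$ if $\phi$ is strictly increasing.

If $\lambda^M<1$, equations (10) and (11) with $m=0$ give $N^{-1}\log Y\to0$. By Markov's inequality, each set $\{|m_S|\ge\delta\}$ then has vanishing Gibbs weight.

If $\lambda^M>1$, the right-hand side of (11) is positive for small $m>0$. Consider the configurations with $|m_S|<\delta$ whenever $\lambda_S>1$. For them the bound (10) is $O(\delta^2)$, so they have vanishing weight for small $\delta$. This proves Theorem 2.

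For Hebbian synapses, $\phi(x)=x$, only the singletons have $\lambda_S>1$ just below the line $\lambda^M=1$. By symmetry between the patterns, the network retrieves there.

### 4.3. Application to Clipped Synapses

The interval in Theorem 1(i) is the region $\lambda^M>1>\lambda^Q$. It is non-empty for $c>c_*$, since $\gamma\le q$.

Call the singletons *leading*, together with the full set when $p\equiv1\pmod 4$. By (4), all other sets have $\lambda_S\le\lambda^M/3$. On the set where all leading overlaps are smaller than $\delta$, the bound (10) is thus at most

$$
\tfrac12(\lambda^M/3-1)_++O(\delta^2).
$$

For $\lambda^M\le3$ and small $\delta$, this is below the positive bound (11). For $\lambda^M>3$ we have $3<c\gamma\tau\le cq\tau<1/\tau$, so $\tau<1/3$. The single configuration $\sigma=\xi^1$ then gives

$$
\frac1N\log Y\ge-\log2+\frac c2\Big[\gamma\,\mathrm{artanh}\,\tau+\frac q2\log(1-\tau^2)\Big]+o(1)\ge\frac{\lambda^M}2-\log2-\frac9{32}+o(1).
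$$

This exceeds $\lambda^M/6-1/2$. In both cases some leading overlap is at least $\delta$ in absolute value, with probability tending to one.

It remains to check that all leading overlaps have the same law. For singletons this is clear. For $p\equiv1\pmod4$, put $z^0=z^1\cdots z^p$. Then $z^0+\dots+z^p\equiv2\pmod4$, so omitting any one term leaves the sign of the sum unchanged. Replacing the first pattern by the product of all patterns therefore preserves both $J$ and the law of the patterns. This proves Theorem 1(i).

## 5. Discussion

Theorem 1 gives the capacity of the clipped network at every sufficiently large finite $c$: for each $p$, retrieval is possible at some temperature exactly when $c>c_*(p)$. The largest odd load is $2c/\pi+O(1)$, and the largest even load is $(2/\pi)(c+\sqrt c)+O(1)$. The difference is a finite connectivity effect, due to the synapses that vanish when $p$ is even. Beyond capacity, the network has the free energy of an ordinary spin glass, whatever form of replica symmetry breaking that model requires.

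Our results have the following limits.

- We have not computed $p_0$. For small odd $p$ we have only placed the critical connectivity between $p$ and $\gamma^{-2}<\pi p/2$.
- For $c>c_*$ we have not located the R→SG boundary at low temperature.
- We do not exclude metastable states reached by initializing the network at a pattern.
- Section 3 does not extend to unclipped Hebbian synapses. The value of $\xi_i\cdot\xi_j$ modulo 4 reveals $\prod_\mu\xi_i^\mu\xi_j^\mu$, so these bonds are easily distinguished from independent ones. Their exact capacity at finite $c$ is left open.

## Appendix A. Proof of the Entropy Inequality

Throughout, $C$ denotes absolute constants. Errors $o(1)$ refer to $p\to\infty$ and are uniform over all laws considered. For a law $\nu$ on $\Omega$ we write $\hat\nu(S)=\mathbb E_\nu\chi_S$, and $D(\nu)$ for its relative entropy with respect to $u$.

### A.1. Weights

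Put $n=p+1$ and adjoin the coordinate $z^0=z^1\cdots z^p$. Any $p$ of these $n$ coordinates are independent under $u$ and determine the last one. A character $\chi_S$ is a product of $|S|$ of them, or equally of the other $n-|S|$. Its *degree* is $d=\min(|S|,n-|S|)$.

For $S\neq\emptyset$ let $w_S=|\hat g(S)+\widehat{g^2}(S)|/\gamma$. At most one of the two terms is non-zero, since $g$ is odd and $g^2$ is even. Hence (6) gives

$$
\mathcal E\le\gamma^2\sum_{S,T\neq\emptyset}w_Sw_TR_{ST}^2 . \tag{A1}
$$

By (4), $w_S$ depends only on the degree $d$. It equals $b_d$ for odd $d$. For even $d$ it equals $0$ if $p$ is odd, and $b_{d+1}$ if $p$ is even. In particular $w_S=1$ in degree one, and otherwise $w_S\le\bar w:=1/(p-2)$.

Let $n\omega_d$ be the sum of $w_S^2$ over degree $d$, and write $\arcsin y=\sum_d\theta_dy^d$. Equation (4) gives $\omega_d\to\theta_d$ for each fixed $d$. Parseval's identity gives

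$$
\sum_d\omega_d=\frac{2q-q^2}{n\gamma^2}\to\frac\pi2=\sum_d\theta_d .
$$

Consequently

$$
\sum_d|\omega_d-\theta_d|\to0,\qquad \sum_{d\ge2}\omega_d\to\frac\pi2-1<0.6,\qquad \omega_2\to0. \tag{A2}
$$

### A.2. An Estimate for a Single Law

Let $r_d^2$ be the mean of $\hat\nu(S)^2$ over characters of degree $d$. Put $r=r_1$, $\bar z_j=\mathbb E_\nu z^j$ and $B(\nu)=\sum_{d\ge2}\omega_dr_d^2$. We claim that, for large $p$,

$$
r^2+B(\nu)\le\frac{2D(\nu)}n+\psi(r),\qquad \psi(r)=\min\{0.61\,r^2,\ C(\epsilon_pr^4+r^6)\}, \tag{A3}
$$

where $\epsilon_p=\omega_2+1/n\to0$.

Reveal the $n$ coordinates in a uniformly random order $j_1,\dots,j_n$. Let $M_k$ be the conditional mean under $\nu$ of $z^{j_k}$, given the earlier coordinates. Put $y_k=\mathbb EM_k^2$, averaging over the order as well. By Jensen's inequality, both $y_k$ and $\mathbb E\iota(M_k)$ are non-decreasing in $k$. The chain rule for entropy gives

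$$
2D(\nu)=2\sum_{k=1}^p\mathbb E\iota(M_k)\ge\sum_{k=1}^py_k . \tag{A4}
$$

Define

$$
v_k=y_k-r^2=\mathbb E(M_k-\bar z_{j_k})^2,\qquad v=\frac1n\sum_{k\le p-1}v_k .
$$

For $d\le n/2$, monotonicity gives $v_d\le nv/(p-d)\le3v$. By (A2) and dominated convergence, $\sum_{d\ge2}\omega_dv_d\le0.6\,v$ for large $p$.

*Bounding $B$.* We have

$$
\mathbb E_\nu[z^{j_1}\cdots z^{j_d}]=\bar z_{j_d}\,\mathbb E_\nu[z^{j_1}\cdots z^{j_{d-1}}]+\mathbb E_\nu\big[z^{j_1}\cdots z^{j_{d-1}}(M_d-\bar z_{j_d})\big].
$$

Given $j_1,\dots,j_{d-1}$, the mean of $\bar z_{j_d}^2$ is at most $nr^2/(n-d+1)\le2r^2$. Taking root mean squares over the order yields

$$
r_d\le\sqrt2\,r\,r_{d-1}+\sqrt{v_d}. \tag{A5}
$$

For $r\le1/20$, iteration gives $r_d\le\sqrt{v_d}/(1-\sqrt2r)+(\sqrt2r)^d$. Hence $r_d^2\le\frac54v_d+C(\sqrt2r)^{2d}$.

For all $r$ we also have $r_d^2\le y_d=v_d+r^2$, because $\mathbb E_\nu[z^{j_1}\cdots z^{j_d}]=\mathbb E_\nu[z^{j_1}\cdots z^{j_{d-1}}M_d]$. Since $r^2\le Cr^6$ when $r>1/20$, these bounds combine to

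$$
B\le\tfrac34v+\min\{0.6\,r^2,\ C(\omega_2r^4+r^6)\}. \tag{A6}
$$

*Bounding $D$.* At step $p$ the product $z^{j_p}z^{j_n}$ is already known. Use the test variable $X=z^{j_p}z^{j_n}\bar z_{j_n}$. It satisfies

$$
\mathbb EX^2=\mathbb E[M_pX]=r^2,\qquad \mathbb E[\bar z_{j_p}X]\le\sqrt2\,r^2r_2 ,
$$

the last bound by Cauchy–Schwarz. Together with (A5), this gives

$$
v_p\ge2\,\mathbb E[(M_p-\bar z_{j_p})X]-\mathbb EX^2\ge r^2-2\sqrt2\,r^2r_2\ge r^2-v_2-6r^4 .
$$

Equation (A4) now gives $2D\ge nr^2+(n-3)v-6r^4$. Combining this with (A6) proves (A3).

### A.3. Reduction to One Side of the Coupling

Let $(z,z')$ have law $\rho$, and let $\nu$ be the conditional law of $z$ given $z'$. From now on $\mathbb E$ includes the average over $z'$. Then $\mathbb ED(\nu)=I$ and $\mathbb E\hat\nu(S)^2=\sum_TR_{ST}^2$.

Let $R_1$ be the $n\times n$ block of $R$ in degree one; its operator norm is at most 1. The vector $\ell=R_1(z'^0,\dots,z'^p)$ is the orthogonal projection of $\bar z$ onto the linear functions of the $n$ coordinates of $z'$. Put

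$$
l=|\ell|/\sqrt n,\qquad \delta=|\bar z-\ell|/\sqrt n,\qquad a=\mathbb El^2=\|R_1\|_F^2/n ,
$$

so that $\mathbb Er^2=a+\mathbb E\delta^2$.

For $p\ge6$, the moments of the coordinates of $z'$ up to order six are those of independent signs. Khintchine's inequality and a direct variance calculation give

$$
\mathbb El^4\le3a^2,\qquad \mathbb El^6\le15a^3,\qquad \mathrm{Var}(l^2)\le\frac{2\|R_1^{\mathsf T}R_1\|_F^2}{n^2}\le\frac{2a}n. \tag{A7}
$$

Split (A1) according to whether $S$ and $T$ have degree one. If exactly one does, use $w_Sw_T\le\bar w$. If neither does, use $w_Sw_T\le(w_S^2+w_T^2)/2$. This gives

$$
\frac{\mathcal E}{n\gamma^2}\le\frac{\mathcal A+\mathcal A'}2,\qquad \mathcal A=a+2\bar w\,\mathbb E\delta^2+\mathbb EB(\nu),
$$

where $\mathcal A'$ is defined with $z$ and $z'$ interchanged.

Put $h=2I/n$. Since $n\gamma^2>2/\pi$, expanding the exponential in (8) shows that it suffices to prove, for all couplings with $h>0$,

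$$
\mathcal A<h+h^2/\pi+h^3/15 . \tag{A8}
$$

### A.4. Small Entropy

For large $p$, (A3) gives

$$
\mathcal A=\mathbb E[r^2+B]-(1-2\bar w)\mathbb E\delta^2\le h+\mathbb E[\psi(r)-0.9\,\delta^2].
$$

If $l\le r/10$, then $\delta\ge0.9\,r$ and so $\psi(r)\le0.9\,\delta^2$. Otherwise $\psi(r)\le C(\epsilon_pl^4+l^6)$. Also $a\le\mathbb Er^2\le2I/p\le2h$ by (A4). Using (A7), we obtain

$$
\mathcal A\le h+C(\epsilon_ph^2+h^3).
$$

There is therefore an absolute constant $h_0>0$ such that (A8) holds for $0<h\le h_0$ and all large $p$.

### A.5. Entropy Bounded away from Zero

Fix $\nu$ first. Let $K=\lfloor\sqrt n\rfloor$, choose $t$ uniformly from $\{0,\dots,K-1\}$, and reveal the first $t$ coordinates in the random order. Call this information $\mathcal G$, and define

$$
\tilde z_j=\mathbb E_\nu[z^j\mid\mathcal G],\qquad U=\Big(\frac1n\sum_j\tilde z_j^2\Big)^{1/2}\in[0,1].
$$

For fixed $d$ and $k\le d$, telescoping over $t$ gives

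$$
\mathbb E(M_{t+k}-\tilde z_{j_{t+k}})^2=\mathbb E(y_{t+k}-y_{t+1})\le d/K .
$$

We now replace the factors of $z^{j_{t+1}}\cdots z^{j_{t+d}}$ by their means $\tilde z$, one at a time, starting from the last. This shows that the conditional mean of the product differs from $\tilde z_{j_{t+1}}\cdots\tilde z_{j_{t+d}}$ by at most $d\sqrt{d/K}$ in $L^2$.

Independent uniform indices $i_1,\dots,i_d$ are distinct and unrevealed with probability $1-o(1)$, so the same approximation holds for them. Averaging over $\mathcal G$ and applying Minkowski's inequality in $L^2(i_1,\dots,i_d)$, we find

$$
r_d\le\big\|\mathbb E_{\mathcal G}[\tilde z_{i_1}\cdots\tilde z_{i_d}]\big\|_2+o(1)\le\mathbb E_{\mathcal G}U^d+o(1). \tag{A9}
$$

Moreover, (A4) gives $D(\nu)\ge(p-K)\,\mathbb E\iota(M_{t+1})$. Since $y\mapsto\iota(\sqrt y)$ is convex, this implies $D(\nu)/n\ge\mathbb E_{\mathcal G}\iota(U)-o(1)$.

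Now average over $z'$ as well, and put $\mathcal H=2\mathbb E\iota(U)$. Then $\mathcal H\le h+o(1)$. By (A2), (A9) and Jensen's inequality,

$$
\mathbb EB\le\mathbb E[\arcsin U^2-U^2]+o(1).
$$

By (A7), $\mathbb E|l-\sqrt a|\le\sqrt{2/n}$. Hence

$$
a=\frac1n\mathbb E[\bar z\cdot\ell]\le\mathbb E[rl]\le\sqrt a\,\mathbb Er+\sqrt{2/n},
$$

and (A9) with $d=1$ gives $a\le(\mathbb EU)^2+o(1)$. Defining $\Gamma(y)=\arcsin y-2\iota(\sqrt y)$, we arrive at

$$
\mathcal A\le\mathcal H+\mathbb E\Gamma(U^2)-\mathrm{Var}\,U+o(1). \tag{A10}
$$

We need two bounds on $\Gamma$.

First, $\Gamma\le0$ on $[0,0.81]$. Indeed $2\iota(\sqrt y)\ge y+y^2/6+y^3/15$. At $y=0.81$ this polynomial exceeds $0.95$, and $0.95>\arcsin0.81$. The difference between $\arcsin y$ and the polynomial, divided by $y^3$, is increasing, so it is negative on the whole interval.

Second, $\Gamma\le\Gamma(1)=\pi/2-2\log2<0.185$ on $[0,1]$. This follows from $\arccos y\ge\sqrt{2(1-y)}$, the inequality $\sqrt2>2\log2$, and the binary entropy bound $\log2-\iota(\sqrt y)\le\sqrt{1-y}\,\log2$ of [21].

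Let $\varepsilon=\mathbb P(U>0.9)$ and $\bar U=\mathbb EU$. Then

$$
\mathrm{Var}\,U\ge\varepsilon(0.9-\bar U)_+^2,\qquad \mathcal H\ge\bar U^2,\qquad \mathcal H\ge0.95\,\varepsilon .
$$

It follows that

$$
\mathrm{Var}\,U+\frac{\mathcal H^2}\pi\ge\varepsilon\big[(0.9-\bar U)_+^2+0.3\,\bar U^2\big]\ge\frac{0.81\times0.3}{1.3}\,\varepsilon\ge0.186\,\varepsilon\ge\mathbb E\Gamma(U^2).
$$

Equation (A10) thus gives $\mathcal A\le h+h^2/\pi+o(1)$. For $h\ge h_0$ and large $p$, the error is smaller than $h_0^3/15$. This proves (A8), and with it (8).

### A.6. A Bound for Every Odd $p$

If $S_1,\dots,S_p$ form a basis of $\mathbb F_2^p$, their characters are independent under $u$. The chain rule then gives $\sum_k\hat\nu(S_k)^2\le2D(\nu)$.

For odd $k<p$ the sets of size $k$ contain a basis. Averaging over permutations shows that the mean of $\hat\nu(S)^2$ over $|S|=k$ is at most $2D/p$. The same bound holds for the class $|S|\in\{1,p\}$, since any $p$ of its members form a basis.

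By (4), $\hat g(S)^2$ is constant on that class and on each class $|S|=k$ with $3\le k\le p-2$, and $\sum_S\hat g(S)^2=1$. Hence $\sum_S\hat g(S)^2\hat\nu(S)^2\le2D(\nu)/p$. For odd $p$ we have $g^2=1$. Applying $2\hat g(S)\hat g(T)\le\hat g(S)^2+\hat g(T)^2$ in (6), and averaging over the conditional laws on each side, gives $\mathcal E\le2I/p$.
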